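\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{span}

\numberwithin{equation}{section}

\title{A short proof of the spherical Hadwiger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the spherical intrinsic volumes span the space of continuous, rotation invariant valuations on spherical polytopes. We apply the signed subdivision used by Wang and Wu twice, at a random point and at its projections to the facets of a simplex. The resulting terms cancel on average in pairs, by rotations about the faces of codimension two. This removes the need for reflection invariance, for an auxiliary transform of valuations, and for any induction in the case of simple valuations. A brief additional argument replaces continuity by measurability.
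\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intrinsic volumes owe much of their importance in convex and integral geometry to the fact that a few formal properties determine them. Chief among these is additivity: a real function $\mu$ on a family of sets is a \emph{valuation} if
\begin{align*}
	\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)
\end{align*}
whenever all four sets belong to the family. In Euclidean space, the classical result reads as follows.

\begin{theorem}[Hadwiger \cite{Hadwiger}]
	The intrinsic volumes span the space of continuous valuations on convex bodies in $\R^n$ that are invariant under translations and rotations.
\end{theorem}

The corresponding question on the sphere $\Sph^n$ was asked by McMullen, see \cite[Problem~49]{GruberSchneider} and \cite[Problem~15.5]{McMullenSchneider}. For a long time the answer was known only for $n\le2$ \cite[Chapter~11]{KlainRota}. The problem was solved in 2026 by Knoerr \cite{KnoerrSphere} and, for valuations on spherical convex sets, independently by Wang and Wu \cite{WangWu}.

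Let $n\ge1$, and let $\calP(\Sph^n)$ be the set of nonempty finite intersections of closed hemispheres that lie in some open hemisphere, with the Hausdorff metric. We write $V_0,\dots,V_n$ for the spherical intrinsic volumes. The purpose of this article is to give a simpler proof of the theorem in Knoerr's form, where the valuation need only be defined on these polytopes.

\begin{maintheorem}[\cite{KnoerrSphere}]\label{thm:A}
	The space of continuous, $\SO(n+1)$-invariant valuations $\calP(\Sph^n)\to\R$ is spanned by $V_0,\dots,V_n$.
\end{maintheorem}

The difficulty lies in the case of \emph{simple} valuations, that is, those vanishing on all polytopes of dimension less than $n$.

\begin{maintheorem}[\cite{KnoerrSphere}]\label{thm:B}
	Up to a constant factor, the spherical Lebesgue measure is the only simple, continuous, $\SO(n+1)$-invariant valuation on $\calP(\Sph^n)$.
\end{maintheorem}

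We first describe the existing proofs. Knoerr smooths the valuation, differentiates it in gnomonic charts, and applies his classification of measurable invariant valuations on Euclidean polytopes \cite{KnoerrEuclid}. Wang and Wu introduced a more elementary method. They write a simplex as a signed sum of the pyramids over its facets with a common apex $x$, and integrate over $x\in\Sph^n$. One must then show that the pyramids contribute nothing, and this has been done in three ways.
\begin{enumerate}
	\item Wang and Wu \cite{WangWu} show that the averaged pyramid is a continuous invariant valuation of its base, which vanishes by induction on the dimension. To treat valuations given only on sets in open hemispheres, they also prove a continuous extension theorem.
	\item Lotz \cite[Theorem~3.8]{LotzMonotone} reflects the apex in the span of the facet. This gives the shortest earlier proof known to us. It requires showing first that the valuation is invariant under reflections, which is done with a second decomposition, the incenter dissection from scissors congruence \cite{Sah}.
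	\item In \cite{LotzOrthoschemes}, Lotz iterates the subdivision at successive projections of $x$ until all pieces are orthoschemes, a construction going back to Schl\"afli, and then cancels by reflections. This uses the incenter dissection as well as an induction showing that the valuation vanishes on cones containing a line.
\end{enumerate}

Our proof belongs to the same family. The signed subdivision and the integration over the apex are due to Wang and Wu, and projections of the apex are used in \cite{LotzOrthoschemes}. What is new is the cancellation. We subdivide exactly twice, at $x$ and then at the projection of $x$ to the span of each facet. This produces one term $f_{ij}(x)$ for each ordered pair of distinct facets. If $g$ is a rotation about their common face that turns the span of the $i$th facet into that of the $j$th, then
\begin{align*}
	f_{ji}(gx)=-f_{ij}(x),
\end{align*}
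so the two integrals cancel. Since only rotations occur, the incenter dissection and the passage from $\SO(n+1)$ to $\mathrm{O}(n+1)$ in (2) and (3) are not needed. Neither are the auxiliary valuations and inductions in (1) and (3), nor the continuous extension. Integrability follows in a few lines from continuity at a single point. Theorem~\ref{thm:B} thus rests on one identity, Lemma~\ref{lem:exchange}, and one change of variables.

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} are complete at the end of Section~\ref{sec:characterization}. In Section~\ref{sec:measurable} we add a spherical counterpart of the main result of \cite{KnoerrEuclid}. To our knowledge it is new; the results of \cite{LotzMonotone,LotzOrthoschemes} on simple valuations assume integrability.

\begin{maintheorem}\label{thm:C}
	Theorems~\ref{thm:A} and~\ref{thm:B} remain true if ``continuous'' is replaced by ``Borel measurable''.
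\end{maintheorem}

\section{Preliminaries}

\subsection{Spherical polytopes and intrinsic volumes}

Let $\sigma$ be the spherical Lebesgue measure with $\sigma(\Sph^n)=1$. We write $\pos A$ for the convex cone generated by $A\subset\R^{n+1}$, and we set $\mu(\emptyset)=0$ for every valuation $\mu$. Linearly independent vectors $v_0,\dots,v_k$ determine the simplex
\begin{align*}
	\Delta(v_0,\dots,v_k):=\Sph^n\cap\pos\{v_0,\dots,v_k\}\in\calP(\Sph^n),
\end{align*}
which depends continuously on them. If the vectors are orthonormal, we call this simplex an \emph{orthant}. Every $k$-dimensional orthant is the image under $\SO(n+1)$ of $O_k:=\Delta(e_0,\dots,e_k)$, where $e_0,\dots,e_n$ is the standard basis. (For $k=n$, order the vectors so that they are positively oriented.)

We use only the following standard properties of the spherical intrinsic volumes, see \cite[Section~6.5]{SchneiderWeil}. Each $V_j$ is a continuous, $\SO(n+1)$-invariant valuation, $V_n$ is a positive multiple of $\sigma$, and
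\begin{align}\label{eq:triangular}
	V_k(O_k)>0,\qquad V_j(O_k)=0\quad\text{for } j>k.
\end{align}

\subsection{Simple valuations}

An \emph{arrangement} is a finite set of linear hyperplanes in $\R^{n+1}$ with intersection $\{0\}$. It divides $\Sph^n$ into closed $n$-dimensional \emph{cells}. These belong to $\calP(\Sph^n)$, because the cones they generate contain no line. A \emph{step function} is a function on $\Sph^n$ that is almost everywhere constant on each cell of some arrangement. We identify step functions that agree almost everywhere. For example, the indicator function $\one_C$ of any polyhedral cone $C$ restricts to a step function on $\Sph^n$.

The next lemma is a well-known form of additivity, compare \cite{Groemer} and \cite[Lemmas~3.1 and~3.2]{LotzMonotone}.

\begin{lemma}\label{lem:linear}
	For every simple valuation $\mu$ on $\calP(\Sph^n)$, there is a linear functional $\bar\mu$ on the space of step functions such that $\bar\mu(\one_P)=\mu(P)$ for all $P\in\calP(\Sph^n)$.
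\end{lemma}
\begin{proof}
	If $f$ takes the value $f_Z$ on the cell $Z$ of an arrangement, put $\bar\mu(f):=\sum_Zf_Z\,\mu(Z)$. An additional hyperplane cuts some cells in two, which does not change the sum because $\mu$ is a simple valuation. Since the union of two arrangements is an arrangement, $\bar\mu$ is well defined and linear. An $n$-dimensional polytope $P$ is a cell of the arrangement of its facet hyperplanes, so $\bar\mu(\one_P)=\mu(P)$. If $\dim P<n$, both sides are zero.
\end{proof}

\begin{lemma}\label{lem:bounded}
	A simple, continuous, $\SO(n+1)$-invariant valuation $\mu$ on $\calP(\Sph^n)$ is bounded.
\end{lemma}
\begin{proof}
	We have $\mu(\{e_0\})=0$. By continuity at $\{e_0\}$ and invariance, there is $\delta>0$ such that $|\mu|\le1$ on all polytopes of diameter less than $\delta$. Take an arrangement whose cells $Z_1,\dots,Z_N$ have diameter less than $\delta$, for instance the hyperplanes $\{mx_i=kx_j\}$ with $i\ne j$ and integers $|k|\le m$, where $m$ is large. By Lemma~\ref{lem:linear}, every $P\in\calP(\Sph^n)$ satisfies $|\mu(P)|=|\sum_l\mu(P\cap Z_l)|\le N$.
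\end{proof}

\section{Rotation invariant valuations}

\subsection{Signed subdivision of oriented simplices}\label{sec:oriented}

In this subsection, $\mu$ is a simple, $\SO(n+1)$-invariant valuation on $\calP(\Sph^n)$ with $\mu(O_n)=0$. The sphere and every hemisphere can be dissected into orthants, so $\bar\mu$ vanishes on their indicator functions. For $v_0,\dots,v_n\in\R^{n+1}$, define
\begin{align*}
	[v_0,\dots,v_n]:=\sgn\det(v_0,\dots,v_n)\cdot\mu(\Delta(v_0,\dots,v_n))
\end{align*}
if the vectors form a basis, and $[v_0,\dots,v_n]:=0$ otherwise. This bracket changes sign when two entries are swapped, and it is unchanged when one rotation is applied to all entries.

The following is the signed identity of Wang and Wu \cite{WangWu}, see also \cite[Proposition~3.7]{LotzMonotone}. As in those papers, we prove it by following a line through a cone. We allow the new vertex to lie in the span of a facet, so that the identity can be applied twice.

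\begin{lemma}\label{lem:exchange}
	Let $v_0,\dots,v_n$ be a basis and $x=\sum_ia_iv_i$, where at most one $a_i$ is zero. Then
	\begin{align}\label{eq:exchange}
		[v_0,\dots,v_n]=\sum_{i=0}^n\,[v_0,\dots,v_{i-1},x,v_{i+1},\dots,v_n].
	\end{align}
\end{lemma}
\begin{proof}
	Let $C=\pos\{v_0,\dots,v_n\}$ and $I=\{i:a_i\ne0\}$. For $i\in I$, let $C_i$ be the cone obtained by replacing the generator $v_i$ by $x$. For almost every $y=\sum_kb_kv_k\in\Sph^n$, all $b_k$ are nonzero and the numbers $t_i=b_i/a_i$, $i\in I$, are distinct. Fix such a $y$ and consider
	\begin{align*}
		t\mapsto\one_C(y-tx)=\prod_{k=0}^n\one_{[0,\infty)}(b_k-ta_k),\qquad t\ge0.
	\end{align*}
	This function is locally constant away from the $t_i$. It jumps at $t_i$ exactly when $t_i>0$ and $b_k-t_ia_k>0$ for all $k\ne i$, and the jump is then $-\sgn a_i$. Since $y=t_ix+\sum_{k\ne i}(b_k-t_ia_k)v_k$ and none of these coefficients is zero, the condition says that $y\in C_i$. Adding up the jumps gives
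	\begin{align}\label{eq:ray}
		\one_C(y)=\sum_{i\in I}\sgn(a_i)\one_{C_i}(y)+\lim_{t\to\infty}\one_C(y-tx).
	\end{align}
	The limit is $0$ if some $a_k$ is positive. Otherwise it equals $\one_L(y)$, where
	\begin{align}\label{eq:L}
		L=\Big\{\sum_kb_kv_k:\ b_k\ge0\text{ for all }k\notin I\Big\}.
	\end{align}
	By assumption, $L$ is a half-space or all of $\R^{n+1}$, so $\bar\mu(\one_L)=0$. Now apply $\bar\mu$ to Eq.~\eqref{eq:ray} and multiply by $\sgn\det(v_0,\dots,v_n)$. Replacing $v_i$ by $x$ multiplies the determinant by $a_i$, so the result is Eq.~\eqref{eq:exchange}.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:vanishing}
	If $\mu$ is in addition Borel measurable and bounded on the set of $n$-dimensional simplices, then $\mu=0$.
\end{proposition}
\begin{proof}
	Fix a basis $v_0,\dots,v_n$, and let $p_i$ be the orthogonal projection onto the hyperplane $H_i=\lin\{v_k:k\ne i\}$. For $i\ne j$, let $f_{ij}(x)$ be the bracket obtained from $[v_0,\dots,v_n]$ by replacing $v_i$ by $x$ and $v_j$ by $p_ix$. This is a bounded Borel function of $x\in\Sph^n$.

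	Almost every $x$ satisfies $x\notin H_i$ and $p_ix\notin H_j$ for all $i\ne j$. For such $x$, Eq.~\eqref{eq:exchange} holds, and the entries of its $i$th summand form a basis. In this basis, $p_ix$ has exactly one zero coordinate, namely the coefficient of $x$. By Lemma~\ref{lem:exchange} applied to $p_ix$, the $i$th summand therefore equals $\sum_{j:\,j\ne i}f_{ij}(x)$. Thus
	\begin{align}\label{eq:twice}
		[v_0,\dots,v_n]=\sum_{i<j}\big(f_{ij}(x)+f_{ji}(x)\big)\quad\text{for almost every }x\in\Sph^n.
	\end{align}

	We claim that each pair has integral zero. To simplify the notation, let $(i,j)=(0,1)$. The hyperplanes $H_0$ and $H_1$ meet the two-dimensional plane $(H_0\cap H_1)^\perp$ in two lines. Rotating the first line to the second gives $g\in\SO(n+1)$ that fixes $v_2,\dots,v_n$ and maps $H_0$ to $H_1$. Then $p_1g=gp_0$, and hence
	\begin{align*}
		f_{10}(gx)&=[p_1gx,\,gx,\,v_2,\dots,v_n]=[gp_0x,\,gx,\,gv_2,\dots,gv_n]\\
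		&=[p_0x,\,x,\,v_2,\dots,v_n]=-f_{01}(x).
	\end{align*}
	As $\sigma$ is rotation invariant, the claim follows.

	Integrating Eq.~\eqref{eq:twice} now shows that $\mu$ vanishes on all $n$-dimensional simplices. Every polytope can be triangulated, so $\mu=0$ by Lemma~\ref{lem:linear}.
\end{proof}

\begin{remark}
	If $x$ is the incenter of the simplex, then Eq.~\eqref{eq:twice} is the classical incenter dissection, and the two pieces in each pair are mirror images. For general $x$ they need not be congruent. For random $x$, however, they have the same distribution up to a rotation, with opposite signs, and this is all that the integral requires.
\end{remark}

\subsection{Characterization of continuous valuations}\label{sec:characterization}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	Let $\mu$ be a simple, continuous, $\SO(n+1)$-invariant valuation. After subtracting a multiple of $\sigma$, we may assume that $\mu(O_n)=0$. Then $\mu=0$ by Lemma~\ref{lem:bounded} and Proposition~\ref{prop:vanishing}.
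\end{proof}

The passage to general valuations is the usual one.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Let $\mu$ be a continuous, $\SO(n+1)$-invariant valuation. By Eq.~\eqref{eq:triangular}, there are $c_0,\dots,c_n\in\R$ such that $\nu=\mu-\sum_jc_jV_j$ vanishes on $O_0,\dots,O_n$. By invariance, $\nu$ vanishes on points. Suppose that $1\le k\le n$ and that $\nu$ vanishes on all polytopes of dimension less than $k$. Then its restriction to the polytopes in $\Sph^k=\Sph^n\cap\lin\{e_0,\dots,e_k\}$ is simple, continuous and $\SO(k+1)$-invariant. This restriction vanishes on $O_k$, so it is zero by Theorem~\ref{thm:B}. Every $k$-dimensional polytope can be rotated into $\Sph^k$, so $\nu$ vanishes on all of them. By induction, $\nu=0$.
\end{proof}

\subsection{Characterization of measurable valuations}\label{sec:measurable}

Proposition~\ref{prop:vanishing} does not assume continuity, so we only need a substitute for Lemma~\ref{lem:bounded}. We obtain it from an oriented version of Lotz's flag formula \cite[Theorem~4.3]{LotzOrthoschemes}. The first two steps below follow his derivation.

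\begin{proof}[Proof of Theorem~\ref{thm:C}]
	The deduction of Theorem~\ref{thm:A} from Theorem~\ref{thm:B} applies equally to measurable valuations. It therefore suffices to prove the measurable version of Theorem~\ref{thm:B}, which we do by induction on $n$. Let $\mu$ be simple, measurable and $\SO(n+1)$-invariant. As before, we may assume that $\mu(O_n)=0$, and we use the notation of Section~\ref{sec:oriented}.

	First, Eq.~\eqref{eq:exchange} holds for every $x\ne0$. For $n=1$, this is Lemma~\ref{lem:exchange}. For $n\ge2$, the proof of that lemma applies once we know that $\bar\mu(\one_L)=0$ for the cone in Eq.~\eqref{eq:L}. For $Q\in\calP(\Sph^n\cap x^\perp)$, put
	\begin{align*}
		Q^+=\Sph^n\cap\pos(Q\cup\{x\}),\qquad Q^-=\Sph^n\cap\pos(Q\cup\{-x\}).
	\end{align*}
	The maps $Q\mapsto Q^\pm$ are continuous, raise the dimension by one, and commute with convex unions, nonempty intersections and rotations of $x^\perp$. Hence $Q\mapsto\mu(Q^\pm)$ are simple, measurable, $\SO(x^\perp)$-invariant valuations. They vanish on orthants, so they are zero by the induction hypothesis. Cutting $\Sph^n\cap x^\perp\cap L$ by the coordinate hyperplanes of an orthonormal basis of $x^\perp$ gives polytopes $Q_l\in\calP(\Sph^n\cap x^\perp)$. Since $L=L+\R x$, we have $\one_L=\sum_l(\one_{Q_l^+}+\one_{Q_l^-})$ almost everywhere, and so $\bar\mu(\one_L)=0$.

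	Second, fix a basis $v_0,\dots,v_n$. For a permutation $\pi$ of $\{0,\dots,n\}$, let $p_{\pi,k}$ be the orthogonal projection onto $\lin\{v_{\pi(0)},\dots,v_{\pi(k)}\}$. For almost every $x\in\Sph^n$, each $p_{\pi,k}x$ has nonzero coefficients at all of $v_{\pi(0)},\dots,v_{\pi(k)}$. Expand $[v_0,\dots,v_n]$ by Eq.~\eqref{eq:exchange} in $n+1$ rounds, using in each bracket the projection of $x$ onto the span of those $v_i$ that have not yet been replaced. In each round, only the terms that replace one of these $v_i$ can be nonzero. The final terms are thus indexed by the permutations $\pi$, with $p_{\pi,k}x$ in position $\pi(k)$. Hence, for almost every $x$,
	\begin{align}\label{eq:flag}
		[v_0,\dots,v_n]=\sum_\pi\sgn(\pi)\,[p_{\pi,0}x,\dots,p_{\pi,n}x]=\sum_\pi\sgn(\pi)\,\psi(g_\pi x).
	\end{align}
	Here $\psi(x):=[q_0x,\dots,q_nx]$, where $q_k$ is the orthogonal projection onto $\lin\{e_0,\dots,e_k\}$, and $g_\pi\in\SO(n+1)$ satisfies $g_\pi p_{\pi,k}=q_kg_\pi$ for all $k$. Such a rotation exists because $\SO(n+1)$ acts transitively on complete flags of subspaces.

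	Finally, $\psi$ is a real-valued Borel function on $\Sph^n$ that does not depend on the basis. Choose $M$ such that $\sigma(\{|\psi|>M\})<1/(n+1)!$. For any basis, the set of $x$ with $|\psi(g_\pi x)|\le M$ for all $\pi$ then has positive measure, so Eq.~\eqref{eq:flag} gives $|[v_0,\dots,v_n]|\le(n+1)!\,M$. Thus $\mu$ is bounded on simplices, and Proposition~\ref{prop:vanishing} shows that $\mu=0$.
\end{proof}

\end{document}
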